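\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\ind}{\mathrm{ind}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lt}{lt}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
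\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Factorization of the duality interface:\\ a proof by the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
For a $3D$-mirror pair $\X$, $\X^{!}$, Kononov and Smirnov showed that the $K$-theoretic limit of the elliptic stable envelope at any slope is a product of two $K$-theoretic stable envelopes, one of $\X$ and one of a fixed subvariety of $\X^{!}$. We give a short proof which starts from the defining properties of stable envelopes and uses no previous result on their degeneration. A minimum principle bounds the order in $q$ of the restriction matrix, and Liouville's theorem turns this bound into the factorization. The formulas for the $K$-theoretic duality interface and for the wall $R$-matrices follow.
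\end{abstract}

\section{Introduction}

\subsection{}
$3D$-mirror symmetry arranges symplectic resolutions in pairs $\X$, $\X^{!}$, so that the K\"ahler parameters $z$ and the equivariant parameters $a$ of $\X$ trade places on $\X^{!}$. In elliptic cohomology it is expressed by the {\it duality interface}, a class on $\X\times\X^{!}$ which restricts to the elliptic stable envelopes \cite{AO} of either factor. When the fixed points are isolated, one triangular matrix $\tilde T(z,a)$ then lists the stable envelopes of $\X$ in its rows and those of $\X^{!}$ in its columns. Such pairs are known among cotangent bundles of flag varieties \cite{RSVZ}, hypertoric varieties \cite{SZ} and bow varieties \cite{BR}.

\subsection{}
The main theorem of Kononov and Smirnov \cite[Theorems 3 and 4]{KS2} describes this matrix when the elliptic curve $\CC^{\times}/q^{\ZZ}$ degenerates. A slope $s\in H^{2}(\X,\RR)$ defines an automorphism $e^{2\pi i s}$ of $\X^{!}$, with fixed locus $\Y_s$. The theorem states that
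\begin{equation}\label{intro}
\lim_{q\to0}\tilde T(zq^{s},a)=h\,\tilde Z^{\pm}\,h^{-1}\,\tilde A^{[s\pm\eps]}.
\end{equation}
Here $\tilde A^{[s\pm\eps]}$ is the matrix of $K$-theoretic stable envelopes of $\X$ on either side of $s$. The matrix $\tilde Z^{\pm}$ is the transposed matrix of those of $\Y_s$, with small ample or anti-ample slope, and $h$ is an explicit diagonal matrix.

It follows that the limit of the interface takes stable bases to stable bases, and that the wall $R$-matrices of $\X$ can be computed on $\Y_s$. This is the route by which the conjectures of Gorsky and Negut \cite{GN} are reached in \cite{KS2}. See \cite{Kon,S2} for other accounts and \cite{S1,DGS} for applications.

\subsection{}
The proof in \cite{KS2} rests on two earlier degeneration theorems. The first treats the shift $z\to zq^{s}$ \cite[Proposition 4.3]{AO}. It is combined with orthogonality, localization and an estimate of Newton polytopes to split off the factor $\tilde A$. The second treats a shift of the equivariant parameters and identifies the remaining factor \cite[Theorem 2]{KS1}. Its proof needs a presentation of $\tilde T$ by balanced products of theta functions, which is obtained for quiver varieties by abelianization and is stated in \cite{KS1} as a conjecture in general. Okounkov \cite{O2} strengthened both theorems by means of compactified and nodal $K$-theory.

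\subsection{}
In this paper we replace both degeneration theorems by one inequality:
\begin{equation}\label{introineq}
\tilde T_{p,r}(zq^{s},aq^{w})=O\big(q^{\chi_{p,r}(s,w)}\big)\qquad\text{for all real } s,\,w,
\end{equation}
where $\chi_{p,r}$ is the bilinear form which gives the quasiperiods. To prove it we look at a point $w$ where it is worst. There the leading term of a suitable entry has no poles in $a$. This forces it to be the same for all $w$, which is impossible off the diagonal because of the quasiperiods.

At $w=0$ the inequality says that the limit (\ref{intro}) exists. To first order around $(s,0)$ it says that the limit, suitably conjugated, is bounded in $z$ and $a$. To second order it says that this matrix tends to the identity when $z$ and $a$ go to zero, or to infinity, together. Liouville's theorem then gives (\ref{intro}).

The only geometric step is the statement about poles, Lemma \ref{poles}, which comes from the local definition of elliptic cohomology. From the literature we take the definitions and the existence of stable envelopes, as recalled in Section \ref{data}. The proof occupies Sections \ref{leading}--\ref{factor}, and the remaining sections give the consequences.

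\subsection{}
Several ideas below are borrowed. The link between the shift $a\to aq^{w}$ and the fixed locus of $e^{2\pi i w}$, together with the normalizing factors in Lemma \ref{poles}, is from \cite{KS1}. For elliptic genera this link goes back to Bott and Taubes \cite{BT}. Passing to a maximal fixed point is the usual way to prove uniqueness of stable envelopes \cite{MO,AO}. The use of Liouville's theorem is the rigidity argument of \cite{AH,O1}, which is also applied in \cite{KS2}. Finally, (\ref{introineq}) is close in content to the regularity at $q=0$ studied in \cite{KS1,O2}. What we add is its proof by a minimum principle, and the direct passage from it to (\ref{intro}).

\section{Stable envelopes and mirror data}\label{data}

\subsection{}
Let $\X$ be a smooth symplectic variety with an action of a torus $\bT=\bA\times\CC^{\times}_{\hbar}$, equivariantly projective over an affine variety. We assume that $\bA$ preserves the symplectic form and that its fixed set $\FP$ is finite. We fix a polarization $P\in K_{\bT}(\X)$, so that $T\X=P+\hbar P^{\vee}$, and we adjoin $\hbar^{1/2}$ to all rings.

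The K\"ahler torus is $\bK=\Pic(\X)\otimes\CC^{\times}$, and $\Lie_{\RR}(\bK)=H^{2}(\X,\RR)$. A basis $\mathscr L_i$ of $\Pic(\X)$ gives coordinates $z_i$ on $\bK$. We linearize these line bundles. Their $\bA$-weights at $p\in\FP$ define a bilinear form $\chi_p(s,w)$ on $\Lie_{\RR}(\bK)\times\Lie_{\RR}(\bA)$. We put $\chi_{p,r}=\chi_p-\chi_r$ and write $a^{\chi(s,\cdot)}$ for the diagonal matrix with entries $a^{\chi_p(s,\cdot)}$. Real powers are defined by fixing logarithms.

Fix an ample $\theta\in\Lie_{\RR}(\bK)$ and a generic $\sigma\in\Lie_{\RR}(\bA)$. Let $N^{-}_p$ be the $\sigma$-repelling part of $T_p\X$ and $\ind_p$ the attracting part of $P_p$. The attracting cells $\Attr(p)$ are affine spaces with closed union. The relations $r\in\overline{\Attr(p)}$ generate a partial order $r\preceq p$, and we put $\Attr^{f}(p)=\bigcup_{r\preceq p}\Attr(r)$. Comparable points are joined by a chain of invariant curves, on which an ample class has positive degree. Hence
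\begin{equation}\label{pos}
\chi_{p,r}(\eps,\sigma)>0\qquad\text{if } p\succ r \text{ and } \eps \text{ is ample.}
\end{equation}

\subsection{}
For $w\in\Lie_{\RR}(\bA)$ let $\X_w$ be the fixed locus of $e^{2\pi i w}$. It is a variety of the same kind, possibly disconnected, with the same fixed points. Its polarization $P^{w}$ is the invariant part of $P$. At a fixed point, passing from $\X$ to $\X_w$ keeps the weights $v$ with $\langle v,w\rangle\in\ZZ$. We define a diagonal matrix $\bG(w)$ by
$$
\bG_p(w)=(-\hbar^{1/2})^{m_p(w)},\qquad
m_p(w)=\sum_{v\in\ind_p}\Big(\lfloor\langle v,w\rangle\rfloor+\lceil\langle v,w\rangle\rceil\Big).
$$
Weights of virtual representations are always counted with their signed multiplicities.

\subsection{}
Let
$$
\vartheta(x)=\vartheta_0(x)\prod_{i\ge1}(1-q^{i}x)(1-q^{i}/x),\qquad \vartheta_0(x)=x^{1/2}-x^{-1/2}.
$$
For a virtual representation $N$ we denote by $\Theta(N)$, $\Theta_0(N)$ and $\Lambda(N)$ the products of $\vartheta(v)$, $\vartheta_0(v)$ and $1-v^{-1}$ over its weights. Put
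$$
e_p=\det(P_p)^{-1/2}\,\Theta_0(N^{-}_p).
$$
The weights of $N_p^{-}$ are the repelling weights of $P_p$ together with $\hbar/v$ for $v\in\ind_p$. Therefore $\det N^{-}_p/\det P_p$ is a square up to a power of $\hbar$, and $e_p$ is a monomial multiple of $\Lambda(N^{-}_p)$.

\begin{Definition}
A {\it triangular family} on $\X$ is a set of classes $\beta_p\in K_{\bT}(\X)$, $p\in\FP$, such that $\beta_p$ is supported on $\Attr^{f}(p)$ and $\beta_p|_p=e_p$. Its {\it matrix} is the unitriangular matrix $B_{p,r}=\beta_p|_r/e_r$.
\end{Definition}

For example, monomial multiples of the structure sheaves of $\overline{\Attr(p)}$ form a triangular family.

The $K$-theoretic stable envelopes $\Stab^{[s],\X}_{\sigma}(p)$ form the triangular family in which the $a$-Newton polytope of $\beta_p|_r$ lies in that of $e_r$ shifted by $\chi_{p,r}(s,\cdot)$. See \cite[Section 9]{O1} and \cite[Section 3]{O2}; we use the sign of the slope adopted in \cite{KS2}. They are defined for $s$ outside a locally finite arrangement of walls and depend only on the alcove of $s$. For their matrix $\tilde A^{[s]}$ the condition on polytopes reads
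\begin{equation}\label{window}
\tilde A^{[s]}_{p,r}(au^{\alpha})=O\big(u^{\chi_{p,r}(s,\alpha)}\big),\qquad u\to0^{+},
\end{equation}
for generic $a$ and all $\alpha\in\Lie_{\RR}(\bA)$. We call $s'$ {\it adjacent} to $s$ if it lies in an alcove whose closure contains $s$.

\subsection{}
We use three facts about elliptic cohomology for the curve $\CC^{\times}/q^{\ZZ}$.

\begin{itemize}
\item[(E1)] Over a small neighborhood of $\tau\in\bT$, the scheme $\Ell_{\bT}(\X)$ is pulled back from $\mathrm{Spec}\,H^{*}_{\bT}(\X^{\bT_\tau},\CC)$ by the map $\tau e^{x}\mapsto x$. Here $\bT_\tau$ is the common kernel of the characters $v$ with $v(\tau)\in q^{\ZZ}$ \cite[Section 2.2.3]{AO}.

\item[(E2)] Let $\mathscr U$ be the line bundle whose sections transform like
$\prod_i\frac{\vartheta(\mathscr L_iz_i)}{\vartheta(\mathscr L_i)\vartheta(z_i)}$,
and let $\mathscr S=\Theta(P)\otimes\mathscr U$. The elliptic stable envelope $\Stab^{Ell}_{\sigma}(p)$ is a meromorphic section of $\mathscr S\otimes\mathscr S|_p^{-1}\otimes\Theta(N^{-}_p)$. It is supported on $\Attr^{f}(p)$ and restricts to $\Theta(N^{-}_p)$ at $p$. Its polar divisor involves only $z$ and $\hbar$ \cite[Section 3]{AO}, \cite[Theorem 1]{O2}.

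\item[(E3)] The construction is algebraic over the base of the elliptic curve \cite[Section 1.4.1 and Theorem 1]{O2}. We take the Tate curve, over the field of convergent Laurent series in $q$ with rational coefficients.
\end{itemize}

By a {\it theta series} we mean a regular section of a line bundle on a power of this curve. It has an expansion $\sum c_{k,n}(\hbar)\,q^{k}(z,a)^{n}$ in which $k$ is bounded below and grows at least quadratically with $n$. Half-integer exponents are allowed. By (E2) and (E3), each $\Stab^{Ell}_{\sigma}(p)|_r$ is a theta series divided by a theta series in $z,\hbar$. Nothing is assumed about its order at $q=0$.

The {\it restriction matrix} is the unitriangular matrix
$$
\tilde T_{p,r}(z,a)=\frac{\Stab^{Ell}_{\sigma}(p)|_r}{\Theta(N^{-}_r)}.
$$
By (E2) and the description of $N^{-}_p$ above, it is single-valued in $z,a,\hbar^{1/2}$, and for each cocharacter $\mu$ of $\bA$ there is an integer $k$ with
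\begin{equation}\label{quasi}
\tilde T_{p,r}(z,aq^{\mu})=z^{\chi_{p,r}(\cdot,\mu)}\,\hbar^{k}\,\tilde T_{p,r}(z,a).
\end{equation}

\subsection{}
We mark the data of a second variety $\X^{!}$ by the sign $!$.

\begin{Definition}[\cite{KS2}]\label{mirror}
The variety $\X^{!}$ is a {\it $3D$-mirror} of $\X$ if we are given
\begin{itemize}
\item isomorphisms $\bK\cong\bA^{!}$, $\bA\cong\bK^{!}$, $\CC^{\times}_{\hbar}\cong\CC^{\times}_{\hbar^{!}}$, with $\theta=\sigma^{!}$ and $\sigma=\theta^{!}$;
\item an order-reversing bijection $p\mapsto p^{!}$ of the fixed points;
\item a section $\mf$ of a line bundle on $\Ell_{\bT\times\bT^{!}}(\X\times\X^{!})$ which restricts to $\Theta(N^{-}_{p^{!}})\,\Stab^{Ell}_{\sigma}(p)$ on $\X\times\{p^{!}\}$ and to $\Theta(N^{-}_{p})\,\Stab^{Ell}_{\sigma^{!}}(p^{!})$ on $\{p\}\times\X^{!}$.
\end{itemize}
\end{Definition}

Restrict $\mf$ to $(r,p^{!})$ in the two possible ways. Comparing the sections, and the factors of automorphy of their line bundles, we get
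\begin{equation}\label{mir}
\tilde T_{p,r}=\tilde T^{!}_{r^{!},p^{!}},\qquad \chi_{p,r}(s,w)=\chi^{!}_{r^{!},p^{!}}(w,s).
\end{equation}
The mirror is not used before Section \ref{mirsec}.

\section{Leading terms of the restriction matrix}\label{leading}

\subsection{}
The mechanism can be seen for $\X=T^{*}\mathbb P^{1}$. Up to a factor $\vartheta(\hbar)$ and a shift of $z$ by $\hbar$, the off-diagonal entry of $\tilde T$ is
$$
f(z,a)=\frac{\vartheta(a/z)}{\vartheta(a)\vartheta(z)},
$$
and $\chi_{p,r}(s,w)=sw$. For $0\le s,w\le1$ the order in $q$ of $f(zq^{s},aq^{w})$ is $\min(s,w)$, which is at least $sw$. A piecewise linear function which vanishes at the origin and lies above $sw$ must increase linearly along the diagonal. So $f|_{q=0}$ has to vanish when $z$ and $a$ tend to $0$ together. The same happens at $\infty$:
$$
f|_{q=0}=\frac{a}{1-a}-\frac{z}{1-z}=\frac{1}{1-a}-\frac{1}{1-z}.
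$$
These two expressions are the two factorizations (\ref{intro}).

\subsection{}
Let $F$ be a nonzero ratio of theta series, or a nonzero rational function, and let $\xi=(s,w)$. We define the {\it order} and the {\it leading term} of $F$ at $\xi$ by
$$
F(zq^{s},aq^{w})=q^{\ord_\xi F}\big(\lt_\xi F+o(1)\big),\qquad q\to0^{+}.
$$
Here $z,a,\hbar$ are generic and $\lt_\xi F$ is a nonzero rational function.

\begin{Lemma}\label{nearby}
For fixed $\xi$ and all sufficiently small $\delta$,
$$
\ord_{\xi+\delta}F=\ord_\xi F+\ord_\delta(\lt_\xi F),\qquad \lt_{\xi+\delta}F=\lt_\delta(\lt_\xi F).
$$
In particular, $\ord_\xi F$ is continuous in $\xi$.
\end{Lemma}

\begin{proof}
Both identities are compatible with ratios, so let $F$ be a theta series or a polynomial. Then $\ord_\xi F$ is the minimum of $k+\langle n,\xi\rangle$ over its terms, and $\lt_\xi F$ collects the terms which attain it. By the growth of $k$, only finitely many terms compete near $\xi$. So a term which is minimal at $\xi+\delta$ is minimal at $\xi$, and among those it minimizes $\langle n,\delta\rangle$.
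\end{proof}

\subsection{}
We say that a function has {\it no poles in $a$} if it is regular on all of $\bA$ for generic $z$ and $\hbar$.

\begin{Lemma}\label{poles}
Let $B$ be the matrix of a triangular family on $\X_w$. Suppose that for some $p$, $s$ and $d\in\RR$ the limits
$$
\ell_r=\lim_{q\to0}\;q^{d}\,(zq^{s})^{\chi_r(\cdot,w)}\,\tilde T_{p,r}(zq^{s},aq^{w}),\qquad r\in\FP,
$$
exist. Then the row vector $\ell\,\bG(w)\,B^{-1}$ has no poles in $a$.
\end{Lemma}

\begin{proof}
Fix generic $z,\hbar$ and an arbitrary $a$, and put $t=(a,\hbar)$. Let $W$ be the union of the components of $(\X_w)^{t}$ which meet $\FP$. We identify a function near $t$ with its Taylor series in $R=\CC[[\Lie\,\bT]]$. Let $M\subset R^{\FP}$ consist of the fixed point restrictions of those classes in the completed cohomology $\widehat H_{\bT}(W)$ which are supported on the attracting set of $W$.

\smallskip
{\it Step 1: a basis of $M$.} The attracting set is paved by affine cells. So the classes of their closures form a triangular $R$-basis of $M$, with the Euler classes of $N^{-}_r\cap T_rW$ on the diagonal.

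Let $\beta_l$ be the given family. Split $\beta_l|_W$ according to the eigenvalues of $t$, and add up the equivariant Chern characters of the pieces, weighted by these eigenvalues. The result is supported on the attracting set, and its restriction to $r$ is the Taylor series of $\beta_l|_r$. Thus the rows $(\beta_l|_r)_r$ lie in $M$. They are triangular, and they have the same diagonal as before up to units, because $1-v^{-1}$ is a unit of $R$ when $v(t)\ne1$. So they form a basis of $M$ too.

Write $e^{w}_r$ for the class $e_r$ of $\X_w$. The entries of $\ell\,\bG(w)B^{-1}$ are the coordinates in this basis of the row
\begin{equation}\label{row}
\big(\ell_r\,\bG_r(w)\,e^{w}_r\big)_{r\in\FP}.
\end{equation}
To see that they are regular at $t$, it is enough to show that (\ref{row}) lies in $M$.

\smallskip
{\it Step 2: the elliptic class gives an element of $M$.} Let $q>0$ be small and put $\tau=tq^{w}$. Each of the finitely many tangent weights $v$ at the fixed points satisfies $v(\tau)\in q^{\ZZ}$ exactly when $\langle v,w\rangle\in\ZZ$ and $v(t)=1$. The fixed loci $\X^{\bT_\tau}$ and $(\X_w)^{t}$ therefore have the same tangent spaces at $\FP$, hence the same components through $\FP$. By (E1) and (E2), the germ of $\Stab^{Ell}_{\sigma}(p)$ at $\tau$ becomes an element of $M$ once $\mathscr S$ is trivialized along $W$.

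To trivialize $\mathscr S$ we lift the elliptic Chern roots of $P$ and $\mathscr L_i$ to $\CC^{\times}$. Substituting $aq^{w}$ in the fixed point components uses the lifts $vq^{\langle v,w\rangle}$, which need not agree at different fixed points. We use $vq^{\{\langle v,w\rangle\}}$ instead. The fractional part is determined by the eigenvalue of $e^{2\pi iw}$, so these lifts are defined along whole components of $W$. The change has the following effect on the component at $r$.
\begin{itemize}
\item For $\mathscr U$ it gives the factor $z^{\lfloor\chi_r(\cdot,w)\rfloor}$. This equals $z^{\chi_r(\cdot,w)}$ up to a factor which is locally constant on $W$.
\item For $\Theta(P)$ it divides by $\Theta(P_r)|_{a\to aq^{w}}$ and multiplies by the product of the single-valued functions $y^{-1/2}\vartheta(y)$ over the new lifts $y$. For small $q$ such a function is a unit if the fractional part is nonzero, and a unit times $1-y^{-1}$ otherwise. So the product is $\Lambda(P^{w}_r)$ times the restriction of an invertible class on $W$.
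\end{itemize}
Multiplication by an invertible class preserves $M$. Replacing $z$ by $zq^{s}$, we find that $M$ contains the row
$$
\gamma_r=(zq^{s})^{\chi_r(\cdot,w)}\,\tilde T_{p,r}(zq^{s},aq^{w})\,\rho_r,\qquad
\rho_r=\Lambda(P^{w}_r)\left[\frac{\Theta(N^{-}_r)}{\Theta(P_r)}\right]_{a\to aq^{w}}.
$$
Here the zeros of $\Lambda(P^{w}_r)$ and of $\Theta(P_r)$ are cancelled weight by weight, so trivial weights of $P_r$ cause no difficulty.

\smallskip
{\it Step 3: the limit.} For $y\in\RR$ we have
$$
\lim_{q\to0}\frac{\vartheta(\hbar/(vq^{y}))}{\vartheta(vq^{y})}
=(-\hbar^{1/2})^{\lfloor y\rfloor+\lceil y\rceil}\cdot
\begin{cases}\vartheta_0(\hbar/v)/\vartheta_0(v),& y\in\ZZ,\\ 1,& y\notin\ZZ.\end{cases}
$$
Indeed, this is clear for $0\le y<1$, and $y\to y+1$ multiplies both sides by $\hbar$. In $\rho_r$ the repelling weights of $P_r$ cancel inside the bracket, and the $\bA$-fixed ones are not shifted. Applying the formula to the weights of $\ind_r$ we get $\rho_r\to\bG_r(w)\,e^{w}_r$. Hence $q^{d}\gamma$ tends to (\ref{row}).

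The convergence is uniform near $t$. Indeed, up to a monomial, $\gamma_r$ is the product of a shifted theta series, the inverse of a shifted theta series in the generic variables $z,\hbar$, and $\Lambda(P^{w}_r)/\Theta(P_r)|_{a\to aq^{w}}$. Each of the three, divided by its leading power of $q$, is holomorphic and converges uniformly near $t$. So the Taylor coefficients converge.

Finally, $M$ is closed under such limits. By Krull's theorem it is the intersection of the subspaces $M+\mathfrak n^{k}R^{\FP}$, where $\mathfrak n$ is the maximal ideal, and each of these is defined by linear conditions on finitely many coefficients.
\end{proof}

\section{The minimum principle}

\subsection{}
We now prove the inequality (\ref{introineq}).

\begin{Proposition}\label{bound}
If $\tilde T_{p,r}\neq0$, then $\ord_{(s,w)}\tilde T_{p,r}\ge\chi_{p,r}(s,w)$ for all $s$ and $w$.
\end{Proposition}

\begin{proof}
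Fix $p$ and $s$. For each nonzero entry of the $p$-th row put
$$
\phi_r(w)=\ord_{(s,w)}\tilde T_{p,r}-\chi_{p,r}(s,w).
$$
These functions are continuous by Lemma \ref{nearby} and periodic by (\ref{quasi}). So the minimum $c$ of $\phi_r(w)$ over all $r$ and $w$ is attained. Let $r$ be maximal among the fixed points for which $\phi_r$ takes the value $c$. Since $\phi_p=0$, it is enough to show that $r=p$.

Suppose $\phi_r(w)=c$ and let $g=\lt_{(s,w)}\tilde T_{p,r}$. Apply Lemma \ref{poles} with $d=-c-\chi_p(s,w)$ and any triangular family on $\X_w$. The limits $\ell_l$ exist by the choice of $c$, and vanish for $l\succ r$ by the choice of $r$. The $r$-th entry of $\ell\,\bG(w)B^{-1}$ is therefore $g$ times a monomial in $z,\hbar$. Thus $g$ is a Laurent polynomial in $a$.

For small $\delta\in\Lie_{\RR}(\bA)$, Lemma \ref{nearby} now gives
$$
\phi_r(w+\delta)=c+\min_n\,\big\langle n-\chi_{p,r}(s,\cdot),\,\delta\big\rangle,
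$$
where $a^{n}$ runs over the monomials of $g$. The left side is at least $c$ for every $\delta$, so the only exponent is $n=\chi_{p,r}(s,\cdot)$. It follows that near $w$ we have $\phi_r=c$, and the leading term remains equal to $g$.

The set $\{\phi_r=c\}$ is thus open, closed and nonempty. So it is all of $\Lie_{\RR}(\bA)$, and $\lt_{(s,w)}\tilde T_{p,r}$ does not depend on $w$. By (\ref{quasi}) this requires $\chi_{p,r}=0$, and then $r=p$ by (\ref{pos}).
\end{proof}

\subsection{}
From now on $s\in H^{2}(\X,\RR)$ is fixed. Proposition \ref{bound} with $w=0$ shows that the limit
$$
L=\lim_{q\to0}\tilde T(zq^{s},a)
$$
exists. It is a unitriangular matrix of rational functions. For any matrix $Q$ we write
$$
\widehat Q=a^{-\chi(s,\cdot)}\,Q\,a^{\chi(s,\cdot)},
$$
and $\widehat A^{[s']}$ stands for this conjugate of $\tilde A^{[s']}$. By the behavior {\it in the direction} $\eta=(\zeta,\alpha)$ we mean the behavior at $(zu^{\zeta},au^{\alpha})$ as $u\to0^{+}$, for generic $z,a,\hbar$.

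\begin{Corollary}\label{growth}
\leavevmode
\begin{itemize}
\item[(a)] The matrix $\widehat L$ is bounded in every direction. It tends to $\mathrm{Id}$ in both directions $\pm(\theta,\sigma)$.
\item[(b)] If $s'$ is adjacent to $s$, then $\widehat A^{[s']}$ is bounded in every direction. If moreover $s'=s\pm\eps$ with $\eps$ ample, it tends to $\mathrm{Id}$ in the direction $\pm(\theta,\sigma)$.
\end{itemize}
\end{Corollary}

\begin{proof}
(a) Let $L_{p,r}\ne0$. For small $\lambda>0$, Lemma \ref{nearby} and Proposition \ref{bound} give
$$
\lambda\,\ord_\eta L_{p,r}=\ord_{(s+\lambda\zeta,\lambda\alpha)}\tilde T_{p,r}
\ \ge\ \lambda\,\chi_{p,r}(s,\alpha)+\lambda^{2}\chi_{p,r}(\zeta,\alpha).
$$
So the order of $\widehat L_{p,r}$ in $u$ is at least $\lambda\,\chi_{p,r}(\zeta,\alpha)$. Letting $\lambda\to0$ shows that it is nonnegative. For $\eta=\pm(\theta,\sigma)$ and $p\succ r$ it is positive, by (\ref{pos}).

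(b) By (\ref{window}), the order of $\widehat A^{[s']}_{p,r}$ in $u$ is at least $\chi_{p,r}(s'-s,\alpha)$. Letting $s'$ tend to $s$ inside its alcove gives the first claim, and (\ref{pos}) gives the second.
\end{proof}

These matrices are unitriangular, so their inverses have the same properties.

\section{Factorization of the $K$-theoretic limit}\label{factor}

\subsection{}
The first half of the theorem holds whether or not $\X$ has a mirror.

\begin{Theorem}[{\cite[Theorem 3]{KS2}}]\label{first}
For every $s$ and every $s'$ adjacent to $s$,
$$
\lim_{q\to0}\tilde T(zq^{s},a)=a^{\chi(s,\cdot)}\,Z'\,a^{-\chi(s,\cdot)}\,\tilde A^{[s']},
$$
where $Z'$ has entries in $\QQ(z,\hbar^{1/2})$. If $Z'_{p,r}\ne0$, then the weight $\chi_{p,r}(s,\cdot)$ is integral.
\end{Theorem}

\begin{proof}
By Lemma \ref{poles} with $w=0$ and $d=0$, the entries of $L\,(\tilde A^{[s']})^{-1}$ are Laurent polynomials in $a$. The conjugate matrix $Z'=\widehat L\,(\widehat A^{[s']})^{-1}$ is bounded in every direction by Corollary \ref{growth}. So the only monomial which can occur in the $(p,r)$-th polynomial is $a^{\chi_{p,r}(s,\cdot)}$.
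\end{proof}

\begin{Remark}
For generic $s$ the integrality condition forces $Z'=\mathrm{Id}$. For the varieties considered here, this recovers \cite[Proposition 4.3]{AO}.
\end{Remark}

\subsection{}\label{mirsec}
Now let $\X^{!}$ be a $3D$-mirror of $\X$. We view $s$ as an element of $\Lie_{\RR}(\bA^{!})$ and put
$$
\Y_s=(\X^{!})_s,\qquad \bH=\bG^{!}(s)^{-1},\qquad h=\bH\,a^{\chi(s,\cdot)}.
$$
Let $\eps$ be an ample slope of $\X$, small enough that $s\pm\eps$ is adjacent to $s$. Let $\eps^{!}$ be the restriction to $\Y_s$ of a small ample slope of $\X^{!}$. Define
$$
\tilde Z^{\pm}_{p,r}=\frac{\Stab^{[\pm\eps^{!}],\Y_s}_{\sigma^{!}}(r^{!})\big|_{p^{!}}}{e_{p^{!}}},
$$
where $e_{p^{!}}$ is the diagonal restriction on $\Y_s$.

\begin{Theorem}[{\cite[Theorem 4]{KS2}}]\label{second}
For $s'=s\pm\eps$ we have $Z'=\bH\,\tilde Z^{\pm}\,\bH^{-1}$. In other words,
$$
\lim_{q\to0}\tilde T(zq^{s},a)=h\,\tilde Z^{\pm}\,h^{-1}\,\tilde A^{[s\pm\eps]}.
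$$
\end{Theorem}

\begin{proof}
We must show that the matrix
$$
C=\bH\,(\tilde Z^{\pm})^{-1}\,\bH^{-1}\cdot\widehat L\cdot(\widehat A^{[s\pm\eps]})^{-1}
$$
is the identity. By Theorem \ref{first} it does not depend on $a$.

Apply Lemma \ref{poles} to the row $r^{!}$ of $\tilde T^{!}$, with equivariant shift $s$, no K\"ahler shift, $d=0$ and $B=(\tilde Z^{\pm})^{t}$. By (\ref{mir}) the limits exist, and up to a common monomial in $a$ they form the $r$-th column of $\widehat L$. After transposition, the lemma says that $(\tilde Z^{\pm})^{-1}\bH^{-1}\widehat L$ has no poles in $z$. The last factor of $C$ does not involve $z$. Hence the entries of $C$ are Laurent polynomials in $z$.

Restrict $C$ to the curve $(zu^{\pm\theta},au^{\pm\sigma})$, $0<u<\infty$. Each of its three factors tends to $\mathrm{Id}$ as $u\to0$ and is bounded as $u\to\infty$. For the last two factors this is Corollary \ref{growth}. For the first it is part (b) of the corollary applied to $\Y_s$ at the slope $0$, since $\sigma^{!}=\theta$. A finite sum of real powers of $u$ which is bounded at both ends is constant. Thus $C=\mathrm{Id}$.
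\end{proof}

\begin{Remark}
The number $m_{p^{!}}(s)$ has the parity of the rank $\gamma_p(s)$ of the part of $\ind_{p^{!}}$ moved by $e^{2\pi is}$. With the usual identification $\hbar^{!}=\hbar^{-1}$ we get $\bH_p=(-1)^{\gamma_p(s)}\hbar^{m_{p^{!}}(s)/2}$, the form in which this matrix is written in \cite{KS2}.
\end{Remark}

\section{The duality interface in $K$-theory}

\subsection{}
To restate Theorem \ref{second} in terms of correspondences we need the standard duality of stable bases \cite[Proposition 1]{OS}, whose proof we recall. Envelopes for $-\sigma$ are taken with the opposite polarization $T\X-P$.

\begin{Lemma}\label{orth}
For $s'$ in an alcove,
$$
\chi_{\X}\Big(\Stab^{[s'],\X}_{\sigma}(p)\otimes\Stab^{[-s'],\X}_{-\sigma}(r)\Big)=\delta_{p,r}.
$$
\end{Lemma}

\begin{proof}
The two supports meet in a compact set, so the left side is a Laurent polynomial. By localization it equals $\sum_l\tilde A_{p,l}\tilde A^{\mathrm{opp}}_{r,l}$, where $\tilde A$ and $\tilde A^{\mathrm{opp}}$ are the matrices of the two families. By (\ref{window}) its only possible monomial in $a$ is $a^{\chi_{p,r}(s',\cdot)}$. Since $s'$ can be varied, it vanishes unless $\chi_{p,r}=0$. In that case (\ref{pos}), applied to $\sigma$ and $-\sigma$, leaves only the term $p=l=r$.
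\end{proof}

\subsection{}
We adjoin the entries $h_p^{\pm1}$ of $h^{\pm1}$ to the coefficients. The twisted limit of the duality interface is the collection
\begin{equation}\label{comp}
h_p^{-1}\,e_{p^{!}}\,L_{p,r}\,e_r,
\end{equation}
indexed by the fixed points $(r,p^{!})$ of $\X\times\Y_s$. A class on this product defines correspondences $\Phi$ from $\X$ to $\Y_s$ and $\Phi^{t}$ from $\Y_s$ to $\X$: pull back, multiply by the class, and push forward in localized $K$-theory.

\begin{Theorem}[{\cite[Theorem 5]{KS2}}]\label{interface}
The class
$$
\mf_s=\sum_{l\in\FP}h_l^{-1}\,\Stab^{[s\pm\eps],\X}_{\sigma}(l)\boxtimes\Stab^{[\pm\eps^{!}],\Y_s}_{\sigma^{!}}(l^{!})
$$
is the same for both signs, and its fixed point components are (\ref{comp}). Its correspondences satisfy
\begin{align*}
\Phi\Big(\Stab^{[-s\mp\eps],\X}_{-\sigma}(p)\Big)&=h_p^{-1}\,\Stab^{[\pm\eps^{!}],\Y_s}_{\sigma^{!}}(p^{!}),\\
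\Phi^{t}\Big(\Stab^{[\mp\eps^{!}],\Y_s}_{-\sigma^{!}}(p^{!})\Big)&=h_p^{-1}\,\Stab^{[s\pm\eps],\X}_{\sigma}(p).
\end{align*}
\end{Theorem}

\begin{proof}
The restriction of the sum to $(r,p^{!})$ is $e_{p^{!}}\,(\tilde Z^{\pm}h^{-1}\tilde A^{[s\pm\eps]})_{p,r}\,e_r$. By Theorem \ref{second} this is (\ref{comp}) for either sign. Both sums are supported on the attracting set of $\X\times\Y_s$. Such a class is a combination of the structure sheaves of cell closures, so by triangularity it is determined by its restrictions. The last two formulas follow from Lemma \ref{orth} on $\X$ and on $\Y_s$.
\end{proof}

\begin{Remark}
The class $\mf_s$ is the one defined in \cite{KS2}. The last two formulas are printed there with other signs on the chambers, slopes and exponents. The signs above are those which Lemma \ref{orth} gives for this class.
\end{Remark}

\section{Wall $R$-matrices}

\subsection{}
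Define the matrix $\bR^{\X}(s,\sigma)$ by
$$
\Stab^{[s+\eps],\X}_{\sigma}(p)=\sum_r\bR^{\X}(s,\sigma)_{p,r}\,\Stab^{[s-\eps],\X}_{\sigma}(r).
$$

\begin{Theorem}[{\cite[Theorem 6]{KS2}}]\label{wall}
For every $s\in H^{2}(\X,\RR)$,
$$
\bR^{\X}(s,\sigma)=h\;\bR^{\Y_s}(0,-\sigma^{!})^{-1}\,h^{-1}.
$$
\end{Theorem}

\begin{proof}
Write each stable basis as a column vector, and apply $\Phi^{t}$ to the relation which defines $\bR^{\Y_s}(0,-\sigma^{!})$. By Theorem \ref{interface} we obtain
$$
h^{-1}\,\Stab^{[s-\eps],\X}_{\sigma}=\bR^{\Y_s}(0,-\sigma^{!})\,h^{-1}\,\Stab^{[s+\eps],\X}_{\sigma},
$$
which is equivalent to the claim.
\end{proof}

\subsection{}
Let $\X=\mathrm{Hilb}^{n}(\CC^{2})$ and let $s$ be a fraction with denominator $b$ in lowest terms. Assume, as is done in \cite[Section 8]{KS2}, that $\X$ is its own mirror in the sense of Definition \ref{mirror}. The components of $\Y_s$ are then Nakajima varieties of the cyclic quiver with $b$ vertices. Their stable bases of small slope are identified in \cite{KS2}, following \cite{Neg}, with the standard and costandard bases of the Fock module of $\mathscr U_{\hbar}(\widehat{\mathfrak{gl}}_b)$. Theorem \ref{wall} then equates the wall $R$-matrix of $\X$, up to conjugation by $h$, with the transition matrix between these two bases, as predicted in \cite{GN}. The self-duality and the identification of bases are separate inputs to this application, and we do not reprove them.

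\begin{thebibliography}{99}

\bibitem{AO} M.~Aganagic and A.~Okounkov. Elliptic stable envelopes. {\it J. Amer. Math. Soc.} 34 (2021), 79--133.

\bibitem{AH} M.~Atiyah and F.~Hirzebruch. Spin-manifolds and group actions. In {\it Essays on Topology and Related Topics}, Springer, 1970, 18--28.

\bibitem{BT} R.~Bott and C.~Taubes. On the rigidity theorems of Witten. {\it J. Amer. Math. Soc.} 2 (1989), 137--186.

\bibitem{BR} T.~M.~Botta and R.~Rim\'anyi. Bow varieties: stable envelopes and their 3d mirror symmetry. {\it Duke Math. J.} 174 (2025), 2651--2748.

\bibitem{DGS} G.~Dobrovolska, E.~Gorsky and A.~Smirnov. $q$-Mullineux involution from quantum monodromy. arXiv:2612.17214.

\bibitem{GN} E.~Gorsky and A.~Negut. Infinitesimal change of stable basis. {\it Selecta Math.} 23 (2017), 1909--1930.

\bibitem{Kon} Ya.~Kononov. Elliptic stable envelopes and 3d mirror symmetry. PhD thesis, Columbia University. arXiv:2106.09888.

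\bibitem{KS1} Ya.~Kononov and A.~Smirnov. Pursuing quantum difference equations I: stable envelopes of subvarieties. {\it Lett. Math. Phys.} 112 (2022), article 69.

\bibitem{KS2} Ya.~Kononov and A.~Smirnov. Pursuing quantum difference equations II: $3D$-mirror symmetry. arXiv:2008.06309.

\bibitem{MO} D.~Maulik and A.~Okounkov. Quantum groups and quantum cohomology. {\it Ast\'erisque} 408 (2019).

\bibitem{Neg} A.~Negut. Quantum algebras and cyclic quiver varieties. PhD thesis, Columbia University. arXiv:1504.06525.

\bibitem{O1} A.~Okounkov. Lectures on $K$-theoretic computations in enumerative geometry. arXiv:1512.07363.

\bibitem{O2} A.~Okounkov. Inductive construction of stable envelopes. {\it Lett. Math. Phys.} 111 (2021). arXiv:2007.09094.

\bibitem{OS} A.~Okounkov and A.~Smirnov. Quantum difference equation for Nakajima varieties. {\it Invent. Math.} 229 (2022), 1203--1299.

\bibitem{RSVZ} R.~Rim\'anyi, A.~Smirnov, A.~Varchenko and Z.~Zhou. Three-dimensional mirror self-symmetry of the cotangent bundle of the full flag variety. arXiv:1906.00134.

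\bibitem{S1} A.~Smirnov. Quantum differential and difference equations for $\mathrm{Hilb}^{n}(\CC^{2})$. arXiv:2102.10726.

\bibitem{S2} A.~Smirnov. Enumerative geometry via elliptic stable envelope. arXiv:2408.05643.

\bibitem{SZ} A.~Smirnov and Z.~Zhou. 3d mirror symmetry and quantum $K$-theory of hypertoric varieties. arXiv:2006.00118.

\end{thebibliography}

\end{document}
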